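\documentclass[11pt,a4paper,reqno]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[a4paper,left=2.5cm,right=2.5cm,bottom=3cm]{geometry}
\usepackage[T1]{fontenc}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\GG}{\mathbb{G}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\FF}{\mathcal{F}}
\newcommand{\sm}{\mathrm{sm}}
\DeclareMathOperator{\Sec}{Sec}
\DeclareMathOperator{\coker}{coker}
\DeclareMathOperator{\len}{length}
\DeclareMathOperator{\Aut}{Aut}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defi}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}

\title{Transversality of multisecant spaces and a sharp form of\\ the general projection theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
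\maketitle

\begin{abstract}
The general projection theorems of Mather and of Gruson and Peskine show that the lines along which a projection of a smooth variety $X\subset\PP^n$ is unstable do not fill $\PP^n$. They leave open how large the family of such lines can be. We give the optimal bound in terms of the positivity of the normal bundle, for centres of any dimension: if $N_X(-d)$ is nef, the unstable curvilinear fibres of projections to $\PP^p$ have codimension at least $\min\{p,d\}+1$ in the Grassmannian. We also show that, for every smooth complete intersection, the space of lines with prescribed multiplicities at any number of points has the expected dimension, provided the total multiplicity does not exceed the degrees of the equations and the expected codimension is at most $n$. In this range the de Jonqui\`eres formulas for multitangent lines therefore hold for all smooth hypersurfaces.
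\end{abstract}

\section{Introduction}

The classical trisecant lemma says that a general plane projection of a smooth space curve has only nodes. In 1973 Mather \cite{Ma} extended it to a transversality theorem for general projections of smooth varieties of any dimension. Algebraic versions and refinements were later found by Beheshti and Eisenbud \cite{BE}, Gruson and Peskine \cite{GP}, and Ran \cite{Ran}. In particular, the scheme of lines meeting a smooth variety $X\subset\PP^n$ with prescribed multiplicities is smooth of the expected dimension, except along a family of lines that does not fill $\PP^n$.

These theorems give no further information about the exceptional family. A family of lines that does not fill $\PP^n$ can have dimension $2n-4$, so it may well contain the largest components of the multisecant scheme. The problem of controlling it has been studied for lines with one point of contact with a smooth hypersurface of degree $d\geq n$. There, Beheshti and Mukhopadhyay ask whether the lines with contact of order $k\leq n+1$ always move in the expected dimension \cite[Question 1.1]{BM}. The case $k=5$ is due to Patel, Riedl, Smith and Tseng \cite{PRST}, and $k=6$ is the main result of \cite{BM}. For lines \emph{contained} in a smooth hypersurface, the corresponding problem is the Debarre--de Jong conjecture, recently proved by Yu \cite{Yu}.

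Our purpose is to bound the exceptional family itself. This controls the singularities of the multisecant schemes as well as their dimension. We allow any number of points of contact, any codimension of $X$, and centres of projection of any dimension.

We work over $\mathbb{C}$. In this introduction $X\subset\PP^n$ is a smooth irreducible projective variety of dimension $m\geq1$ and codimension $r\geq 1$, with normal bundle $N_X$. Our hypothesis is that $N_X(-d)$ is nef for a given integer $d\geq 1$. This always holds for $d=1$, and it holds for complete intersections of hypersurfaces of degrees at least $d$. No generality is assumed of $X$.

Fix $p$ with $m\leq p\leq n-1$. A linear space $\Lambda$ of codimension $p+1$ disjoint from $X$ defines a finite projection $\pi_\Lambda\colon X\to\PP^p$. Its fibres are the schemes $X\cap\Pi$, where $\Pi\supset\Lambda$ is a linear space of codimension $p$. The projection is \emph{(infinitesimally) stable} over $y\in\PP^p$ if the natural map
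\begin{equation}\label{eq:mather}
T_{\PP^p}\longrightarrow \pi_{\Lambda*}\coker\bigl(T_X\to\pi_\Lambda^*T_{\PP^p}\bigr)
\end{equation}
is surjective at $y$. This property depends only on the space $\Pi$ lying over $y$ (Lemma \ref{lem:stable}), so we call $\Pi$ itself \emph{stable} or \emph{unstable}. We call $\Pi$ \emph{curvilinear} if $X\cap\Pi$ is finite and has embedding dimension at most one at each point. Every line not contained in $X$ is curvilinear.

\begin{thm}[Transversality theorem]\label{thm:trans}
Assume that $N_X(-d)$ is nef. Among the linear spaces of codimension $p$ in $\PP^n$, the unstable curvilinear ones form a locus of codimension at least
\[\min\{p,d\}+1.\]
In particular, the unstable lines form a family of dimension at most $\max\{n-2,\,2n-3-d\}$.
\end{thm}

\noindent Both terms of the last bound are attained (Section \ref{sec:sharp}). The theorem yields a quantitative version of Mather's result, which is the case $j=0$ of the following statement.

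\begin{cor}\label{cor:proj}
Assume that $N_X(-p)$ is nef, and that $p=n-1$ or $2p\geq 3m-3$. For each $j\geq0$, the centres $\Lambda$ such that $\pi_\Lambda$ fails to be stable over a subset of $\PP^p$ of dimension at least $j$ form a locus of codimension at least $j+1$.
\end{cor}

\noindent Thus, outside a set of centres of codimension two, a projection has only finitely many unstable fibres.

We now turn to multisecant lines. Let $\GG$ be the Grassmannian of lines in $\PP^n$. For a vector $\mu=(a_1,\dots,a_s)$ of positive integers, put $|\mu|=\sum a_i$ and
\[\Sec_\mu(X)=\Bigl\{(\ell,x_1,\dots,x_s)\Bigm|\ell\not\subset X,\ x_i\in\ell,\ \textstyle\sum a_ix_i\subset X\cap\ell\Bigr\}.\]
The points $x_i$ may coincide. This is the ordered aligned Hilbert scheme of \cite{GP}, with the lines contained in $X$ removed. Its expected dimension, which is a lower bound for the dimension of each component, is
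\[2n-2-\kappa,\qquad\text{where }\kappa=r|\mu|-s.\]

\begin{thm}[Dimension theorem]\label{thm:dim}
Assume that $N_X(-d)$ is nef with $d\geq\min\{|\mu|,n-1\}$. Then
\[\dim\Sec_\mu(X)\leq\max\{2n-2-\kappa,\ n-2\}.\]
Moreover:
\begin{enumerate}
\item If $\kappa\leq n$, then $\Sec_\mu(X)$ is empty or a local complete intersection of pure dimension $2n-2-\kappa$.
\item If $\kappa\leq n-1$ it is reduced, and if $\kappa\leq n-2$ it is normal.
\item If $\kappa\leq n-2$ and $X$ is a complete intersection of hypersurfaces of degrees at least $|\mu|$, it is non-empty and irreducible.
\end{enumerate}
\end{thm}

\noindent The range $\kappa\leq n$ cannot be enlarged, for any $\mu$ (Example \ref{ex:join}).

For a smooth hypersurface of degree $d$ the theorem applies to every $\mu$ with $|\mu|\leq d$. Its case $s=1$, together with Yu's theorem, answers the question of \cite{BM}. The classes of the loci of multitangent lines to a \emph{general} hypersurface are given by formulas of Pl\"ucker and de Jonqui\`eres type, due to Feh\'er and Juh\'asz \cite{FJ} and to Rajan \cite{Raj}. We can remove the generality assumption.

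\begin{cor}\label{cor:formulas}
Let $X\subset\PP^n$ be any smooth hypersurface of degree $d\geq|\mu|$, and suppose that all $a_i\geq2$ and $\kappa=\sum(a_i-1)\leq n-1$. Consider the lines that meet $X$ with multiplicities exactly $a_1,\dots,a_s$ at $s$ distinct points and transversally elsewhere. The closure of this locus in $\GG$, with its reduced structure, has pure codimension $\kappa$ and the same class as for a general hypersurface.
\end{cor}

Multitangent lines also govern the lines on cyclic covers, that is, the curves of degree one with respect to the pullback of $\OO(1)$.

\begin{cor}\label{cor:cyclic}
Let $\widetilde X\to\PP^n$ be the cyclic cover of degree $a\geq2$ branched along a smooth hypersurface of degree $ab$. If $\widetilde X$ is Fano, every component of its space of lines has the expected dimension $2n-2-(a-1)b$.
\end{cor}

The idea of the proofs is as follows. Suppose that a large family of multisecant lines sweeps out a variety $Y$. The lines can be unstable only if limits of tangent spaces to $Y$ fail to be transverse to $X$. We show that each dimension by which transversality fails contributes at least $d-1$ to the degree of the Gauss map of $Y$ along a line. A large degree, in turn, leaves the line few deformations.

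The paper is organised as follows. Section \ref{sec:geom} expresses stability through a vector bundle on the line. Section \ref{sec:tangency} contains the estimate for the Gauss map and the resulting bounds for families of multisecant lines. We prove Theorem \ref{thm:trans} in Section \ref{sec:trans} and Theorem \ref{thm:dim} in Section \ref{sec:dim}. Section \ref{sec:hyp} treats hypersurfaces and the sharpness of the bounds.

\section{The geometry of the space of multisecant lines}\label{sec:geom}

The material of this section is essentially known; compare \cite{Ma,GP,Ran}. We include the proofs in the form we need.

Write $\PP^n$ for the space of one-dimensional subspaces of $V$. For a linear space $\Pi$ we write $\widehat\Pi\subset V$ for its cone, so that its normal bundle is $N_\Pi=(V/\widehat\Pi)\otimes\OO_\Pi(1)$. Similarly, $\widehat T_xX\subset V$ is the cone over the embedded tangent space at a smooth point $x$.

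Since we shall have to project $X$, in Sections \ref{sec:geom} and \ref{sec:tangency} we allow $X\subsetneq\PP^n$ to be any irreducible subvariety, of codimension $r$. We then consider only linear spaces that meet $X$ in a finite subscheme of its smooth locus $X_\sm$. The lines with this property form an open set $\GG_X\subset\GG$, and we define $\Sec_\mu(X)$ using these lines. The morphism $\Sec_\mu(X)\to\GG_X$ is finite.

\subsection{Stability of a linear space}

For a finite subscheme $D\subset\Pi\cap X_\sm$, set
\[Q_D=\coker\bigl(T_\Pi|_D\oplus T_X|_D\to T_{\PP^n}|_D\bigr).\]
This sheaf is a quotient both of $N_\Pi$ and of $N_X|_D$. We say that $\Pi$ is \emph{stable} if, for $D=X\cap\Pi$, the map
\begin{equation}\label{eq:stable}
V/\widehat\Pi=H^0(N_\Pi(-1))\longrightarrow H^0(Q_D(-1))
\end{equation}
is surjective. Cokernels and finite direct images commute with base change. The unstable spaces are therefore the support of a coherent sheaf, and form a closed subset of the open set of linear spaces under consideration.

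\begin{lemma}\label{lem:stable}
Let $X$ be smooth and let $\Lambda\subset\Pi$ be a hyperplane of $\Pi$ disjoint from $X$. Then $\pi_\Lambda$ is stable over the point $y$ corresponding to $\Pi$ if and only if \eqref{eq:stable} is surjective.
\end{lemma}

\begin{proof}
By Nakayama's lemma, \eqref{eq:mather} is surjective at $y$ if and only if $T_y\PP^p$ surjects onto the sections of $\coker(T_X|_D\to T_y\PP^p\otimes\OO_D)$. On $\Pi\setminus\Lambda$, the differential of the linear projection identifies $N_\Pi$ with $T_y\PP^p\otimes\OO$, and hence this cokernel with $Q_D$. The constant sections correspond to the global sections of $N_\Pi$ vanishing on $\Lambda$. Dividing by the equation of $\Lambda$, which is invertible on $D$, gives \eqref{eq:stable}.
\end{proof}

\subsection{Transversality condition}

Now let $\Pi=\ell$ be a line of $\GG_X$. For $D\subset X\cap\ell$ consider the vector bundle
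\[K_D=\ker(N_\ell\to Q_D),\]
a form of the secant sheaf of \cite{Ran}. The cokernel of \eqref{eq:stable} is $H^1(K_D(-1))$. Hence
\begin{equation}\label{eq:nef}
\ell\text{ is stable}\iff K_{X\cap\ell}\text{ is nef}.
\end{equation}
For $D\subset X\cap\ell$ we have an inclusion $K_{X\cap\ell}\subset K_D$ of bundles of equal rank. So if $\ell$ is stable, every $K_D$ is nef.

\begin{lemma}\label{lem:local}
Let $w=(\ell,x_1,\dots,x_s)\in\Sec_\mu(X)$ and $D=\sum a_ix_i$.
\begin{enumerate}
\item Near $w$, the scheme $\Sec_\mu(X)$ is cut out by $r|\mu|$ equations in a smooth variety of dimension $2n-2+s$.
\item We have $\len Q_D\geq\kappa$.
\item If $H^1(K_D)=0$, then $\Sec_\mu(X)$ is smooth of dimension $2n-2-\kappa$ at $w$.
\end{enumerate}
\end{lemma}

\begin{proof}
Choose affine coordinates $(z,t)\in\mathbb{C}^{n-1}\times\mathbb{C}$ on a chart containing $D$, with $\ell=\{z=0\}$. Nearby pointed lines are given by $z=u+tv$ and the coordinates $t_1,\dots,t_s$ of the marked points. Choose a vector $f=(f_1,\dots,f_r)$ of polynomials generating the ideal of $X$ at each point of $D$. By definition, $\Sec_\mu(X)$ is cut out near $w$ by the coefficients of the remainder of $f(u+tv,t)$ modulo $P(t)=\prod(t-t_i)^{a_i}$. This gives (1).

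The equations $f$ identify $H^0(N_X|_D)$ with $(\mathbb{C}[t]/P)^r$. Put $\varphi(t)=f(0,t)$. The image $J$ of $T_\ell$ in $N_X|_D$ is generated by $\varphi'$. If $x_i$ has multiplicity $b$ in $D$, then $(t-t_i)^b$ divides $\varphi$, so
\begin{equation}\label{eq:deriv}
\varphi'\equiv b\,\varphi/(t-t_i)\pmod{(t-t_i)^b}.
\end{equation}
Thus $J$ has length at most one at each point of $D$. Since $Q_D=(N_X|_D)/J$, we obtain (2).

The derivative of the remainder with respect to $t_i$ is $a_i\varphi/(t-t_i)$ modulo $P$. This element is supported at $x_i$, and by \eqref{eq:deriv} these derivatives span $H^0(J)$. Modulo $H^0(J)$, the derivative with respect to $(u,v)$ is the map $H^0(N_\ell)\to H^0(Q_D)$, whose cokernel is $H^1(K_D)$. If this group vanishes, the $r|\mu|$ equations have independent differentials.
\end{proof}

\section{Tangency along families of lines}\label{sec:tangency}

\subsection{Positivity of the normal bundle}

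The following property is all that we use of the hypothesis on $N_X$. It has the advantage of surviving projection.

\begin{defi}
The variety $X$ is \emph{$d$-positive} if the following holds. Let $S$ be a smooth projective variety and $q\colon S\to X$ a morphism whose image meets $X_\sm$. Let $V\otimes\OO_S\to\Theta$ be a locally free quotient which kills $\widehat T_{q(\sigma)}X$ at a general point $\sigma\in S$. Then $\Theta\otimes q^*\OO(1-d)$ is nef.
\end{defi}

\begin{lemma}\label{lem:positive}
Let $X$ be smooth with $N_X(-d)$ nef. Then $X$ is $d$-positive. So is the image $X'$ of $X$ under a projection from a centre disjoint from $X$, provided that $X\to X'$ is birational.
\end{lemma}

\begin{proof}
The bundle $N_X(-1)$ is the quotient of $V\otimes\OO_X$ with fibres $V/\widehat T_xX$. A map of vector bundles on $S$ that vanishes generically is zero. Hence $\Theta\otimes q^*\OO(1-d)$ is a quotient of $q^*N_X(-d)$, and is nef.

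The map $X\to X'$ is finite and birational, so it is an isomorphism over $X'_\sm$. Given $q\colon S\to X'$ and $\Theta$ as in the definition, $q$ lifts to $X$ after a birational modification of $S$. This modification does not affect nefness. Regarded as a quotient of $V\otimes\OO_S$, the bundle $\Theta$ generically kills the tangent spaces of $X$, and the first case applies.
\end{proof}

\subsection{A degree estimate}

The next lemma plays the role of the bound of Beheshti and Riedl \cite[Lemma 2.1]{BR} on the locus where a smooth hypersurface is tangent to an intersection of hypersurfaces of lower degree. In our situation no equations for the second variety are available, and we use a determinant instead.

\begin{lemma}\label{lem:degree}
Let $S$ be a smooth projective variety with a nef and big divisor $H$. Let $E\to\Theta$ be a surjection of vector bundles of ranks $c$ and $\rho\geq1$, with $E$ globally generated and $\dim S\geq c$. Let $\delta\geq0$ and $e$ be integers such that $\Theta(-\delta H)$ is nef and $\OO(eH)\otimes(\det E)^{-1}$ has a non-zero section. Then $e\geq\rho\delta$.
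\end{lemma}

\begin{proof}
Let $\pi\colon B\to S$ be the bundle of one-dimensional quotients of $\Theta$, with tautological class $\xi$. We also write $H$ for $\pi^*H$. Choose $c$ general sections of $E$, and let $\Delta\neq0$ be their determinant. Their images under the surjection $\pi^*E\to\OO(\xi)$ are general members of a base point free linear system. The common zero scheme $Z\subset B$ of these images is therefore empty or of pure codimension $c$, and the Koszul complex
\[0\to\OO(-c\xi)\to\dots\to\OO(-j\xi)^{\oplus\binom cj}\to\dots\to\OO(-\xi)^{\oplus c}\to\mathcal{I}_Z\to0\]
is exact.

Splitting $\pi^*E\to\OO(\xi)$ locally and expanding the determinant shows that $\pi^*\Delta$ vanishes on the scheme $Z$. Thus $H^0(\mathcal{I}_Z(eH))\neq0$. It follows that
\begin{equation}\label{eq:nonzero}
H^{j-1}(B,\OO(eH-j\xi))\neq0\quad\text{for some }1\leq j\leq c.
\end{equation}
For $1\leq j<\rho$ this line bundle has no cohomology on the fibres $\PP^{\rho-1}$ of $\pi$. Hence $j\geq\rho$.

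Suppose that $e<\rho\delta$. The class $\eta=\xi-\delta H$ is nef, and
\[j\xi-eH=j\eta+(j\delta-e)H\]
with both coefficients positive. Since $\eta^{\rho-1}H^{\dim S}>0$, this divisor is nef and big. We have $j-1<c\leq\dim B$, so the Kawamata--Viehweg vanishing theorem \cite[Theorem 4.3.1]{La} contradicts \eqref{eq:nonzero}.
\end{proof}

\subsection{Limits of tangent spaces along a line}\label{sec:gauss}

Let $\FF\subset\GG$ be an irreducible closed subvariety. Let $Y$ be the union of its lines and $c$ the codimension of $Y$ in $\PP^n$. Denote by $\gamma$ the Gauss map, which sends $y\in Y_\sm$ to the point $V/\widehat T_yY$ of the Grassmannian $\mathrm{Gr}$ of $c$-dimensional quotients of $V$.

Composing with $\gamma$ gives a rational map from the universal line over $\FF_\sm$ to $\mathrm{Gr}$. Its indeterminacy locus has codimension at least two, so it does not dominate $\FF$. The map is therefore a morphism over a dense open subset $\FF^\circ\subset\FF_\sm$. For each $\ell\in\FF^\circ$ we obtain a locally free quotient
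\[V\otimes\OO_\ell\to E_\ell\]
of rank $c$, whose fibre at any $y\in\ell\cap Y_\sm$ is $V/\widehat T_yY$. We set
\[e=\deg E_\ell.\]

The quotient $E_\ell$ kills $\widehat\ell$, so there is an exact sequence of vector bundles
\begin{equation}\label{eq:R}
0\to R_\ell\to N_\ell\to E_\ell(1)\to0,\qquad\chi(R_\ell)=2(n-1-c)-e.
\end{equation}
Apply generic smoothness to the map from the universal line onto $Y$. For general $\ell$, it shows that the sections in $T_\ell\FF\subset H^0(N_\ell)$ span the fibre of $R_\ell$ at a general point of $\ell$. As $R_\ell$ is a subbundle, they are sections of $R_\ell$.

For $\ell\in\FF^\circ$ and $x\in\ell\cap X_\sm$, define
\[\Theta_{\ell,x}=\coker\bigl(\widehat T_xX\to E_\ell|_x\bigr).\]
This space measures the failure of $X$ to be transverse at $x$ to the limit along $\ell$ of the tangent spaces of $Y$. The point $x$ may be singular on $Y$.

\begin{prop}\label{prop:gauss}
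Let $X$ be $d$-positive. Let $Z$ be an irreducible locally closed variety of pointed lines $(\ell,x)$ with $\ell\in\FF^\circ$ and $x\in\ell\cap X_\sm$. Assume that $Z$ dominates $\FF$ and that $\dim Z\geq n-1$. If $\rho$ is the dimension of $\Theta_{\ell,x}$ at a general point of $Z$, then
\[e\geq\rho(d-1).\]
\end{prop}

The proof works on the cone of lines through a point of $Y$. Such cones, and the fact that a divisor missing the vertex is a multiple of the hyperplane class, are also used in \cite[Section 4]{BM}.

\begin{proof}
We may assume that $\rho\geq1$ and, after shrinking $Z$, that $\Theta_{\ell,x}$ has dimension $\rho$ everywhere on $Z$. The variety
\[\{(\ell,x,y)\mid(\ell,x)\in Z,\ y\in\ell\setminus\{x\}\}\]
is irreducible, has dimension at least $n$, and dominates $Y$. Fix a point $y\in Y_\sm$ in its image, and a component $S_0$ of the fibre over $y$. Then $\dim S_0\geq n-\dim Y=c$. The map $S_0\to X$ given by $(\ell,x)\mapsto x$ is injective, because $x$ and $y$ span $\ell$.

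Let $T$ be a resolution of the closure of the image of $S_0$ in $\GG$. Let $P\to T$ be the pullback of the universal line and $h\colon P\to Y$ the natural map. The point $y$ defines a section $P_0\subset P$, which is contracted by $h$. The quotients $E_\ell$ define a rational map $g\colon P\dashrightarrow\mathrm{Gr}$. It is a morphism over a dense open subset of $T$, where it has degree $e$ on the fibres. It agrees with $\gamma\circ h$ on $h^{-1}(Y_\sm)$. Consequently $g$ is also a morphism near $P_0$, and is constant on $P_0$.

In Pl\"ucker coordinates, $g$ is given by a linear system without fixed components in a line bundle $A$. Since $P$ is smooth, the base locus of this system is the indeterminacy locus of $g$. Thus $A$ has degree $e$ on the fibres of $P\to T$ and is trivial on $P_0$. The bundle $A\otimes h^*\OO(-e)$ is then pulled back from $T$ and trivial on a section. We conclude that
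\begin{equation}\label{eq:cone}
A\cong h^*\OO(e).
\end{equation}

Choose a smooth projective variety $S$ birational to $S_0$ on which the three rational maps sending $(\ell,x)$ to the corresponding point of $P$, to $E_\ell|_x$, and to $\Theta_{\ell,x}$ become morphisms. We obtain a morphism $\iota\colon S\to P$ and locally free quotients $E$ and $\Theta$ of $V\otimes\OO_S$, of ranks $c$ and $\rho$. The second quotient factors through the first on a dense open set, and hence everywhere.

The morphism $q=h\circ\iota\colon S\to X$ is generically injective, so $H=q^*\OO(1)$ is nef and big. As $X$ is $d$-positive, $\Theta((1-d)H)$ is nef. Finally, $\iota(S)$ is not contained in the indeterminacy locus of $g$. So $\det E$ is obtained from $\iota^*A$ by subtracting the fixed part of the pulled-back linear system. By \eqref{eq:cone}, the bundle $\OO(eH)\otimes(\det E)^{-1}$ has a non-zero section. Lemma \ref{lem:degree} with $\delta=d-1$ now gives the result.
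\end{proof}

\begin{rem}\label{rem:yu}
Suppose that $X$ is a smooth hypersurface of degree $d$ and that the lines of $\FF$ lie in $X$. If $\dim\FF\geq n-2$, we may take for $Z$ the universal line over $\FF^\circ$, and then $\rho=1$. Since $\dim\FF\leq h^0(R_\ell)=\chi(R_\ell)$, we find
\[\dim\FF\leq\max\{2\dim Y-d-1,\ n-3\}.\]
This inequality is the theorem of Yu \cite{Yu}. Proposition \ref{prop:gauss} can be viewed as an extension of it to lines that only meet $X$, and to tangency of arbitrary corank.
\end{rem}

\subsection{Large families of multisecant lines}

\begin{prop}\label{prop:main}
Let $X$ be $d$-positive and let $W\subset\Sec_\mu(X)$ be an irreducible closed subvariety of dimension at least $n-1$. Let $c$ be the codimension of the variety swept out by its lines, and let $D=\sum a_ix_i\subset\ell$ correspond to a general point of $W$.
\begin{enumerate}
\item If $K_D$ is not nef, then $c\geq1$ and $\dim W\leq 2n-1-2c-d$.
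\item If $|\mu|\leq d$, then $\dim W\leq 2n-2-\kappa-c$. If in addition $c\leq1$, then $K_D$ is nef.
\end{enumerate}
\end{prop}

\begin{proof}
Let $\FF$ be the closure of the image of $W$ in $\GG$, and use the notation of Section \ref{sec:gauss}. Near a general point, $W\to\FF$ is \'etale and the coincidences among the $x_i$ do not change.

We first show that $T_\ell\FF\subset H^0(K_D)$. Represent $\theta\in T_\ell\FF$ by an analytic arc in $W$ with parameter $\epsilon$. Let $x$ be a point of multiplicity $b$ in $D$. It moves along the arc as a point $x(\epsilon)$ of multiplicity $b$. Parametrise the moving line near this point by $u_\epsilon(t)$, with $u_\epsilon(0)=x(\epsilon)$. For every local equation $f$ of $X$ we have $f(u_\epsilon(t))\equiv0$ modulo $t^b$. Differentiating at $\epsilon=0$ shows that $\partial u_\epsilon/\partial\epsilon$ restricts to a section of $T_X|_D$ near $x$. Its class in $N_\ell$ is $\theta$, so $\theta$ maps to zero in $Q_D$.

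Put $R'=R_\ell\cap K_D$ and $C=\coker(R_\ell\to Q_D)$. There are exact sequences
\begin{gather}
0\to R'\to R_\ell\to Q_D\to C\to0,\label{eq:seq1}\\
0\to R'\to K_D\to E_\ell(1)\to C\to0.\label{eq:seq2}
\end{gather}
The sections in $T_\ell\FF$ lie in $R'$ and generate it generically. Hence $R'$ is nef and $\dim W\leq h^0(R')=\chi(R')$. From \eqref{eq:R} and \eqref{eq:seq1} we get
\begin{equation}\label{eq:count}
\dim W\leq 2n-2-2c-e-\len Q_D+\len C.
\end{equation}

The sheaf $C$ is also the cokernel of $T_X|_D\to E_\ell(1)|_D$. Its fibre at $x_i$ is thus isomorphic to $\Theta_{\ell,x_i}$. Let $\rho\leq c$ be the largest dimension of these fibres, attained at the index $i$. We apply Proposition \ref{prop:gauss} to a dense open subset of the image of $W$ under the map remembering only $(\ell,x_i)$. This image has dimension $\dim W\geq n-1$. Since $C$ is an $\OO_D$-module generated locally by $\rho$ elements, we obtain
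\begin{equation}\label{eq:rho}
e\geq\rho(d-1),\qquad\len C\leq\rho|\mu|.
\end{equation}

(1) If $\rho=0$, then $C=0$, and \eqref{eq:seq2} exhibits $K_D$ as an extension of nef bundles. So if $K_D$ is not nef, then $c\geq\rho\geq1$ and $e\geq d-1$. As $\len C\leq\len Q_D$, the bound follows from \eqref{eq:count}.

(2) If $|\mu|\leq d$, then \eqref{eq:rho} gives $\len C\leq\rho d\leq e+c$. The bound follows from \eqref{eq:count} and Lemma \ref{lem:local}(2). If $c=0$, then $K_D=R'$ is nef. If $c=1$, then by \eqref{eq:seq2} the quotient $K_D/R'$ is a line bundle of degree $e+1-\len C\geq0$, and $K_D$ is again nef.
\end{proof}

\section{The transversality theorem}\label{sec:trans}

We prove Theorem \ref{thm:trans} in two steps. We first treat lines, allowing $X$ to be singular, and then reduce the general case to this one by projecting.

\subsection{Step 1: lines}

\begin{prop}\label{prop:lines}
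If $X\subsetneq\PP^n$ is $d$-positive, the unstable lines have codimension at least $\min\{n,d+1\}$ in $\GG_X$.
\end{prop}

\begin{proof}
Let $U$ be a component of the unstable locus of codimension less than $n$, so that $\dim U\geq n-1$. Let $s$ be the length of $X\cap\ell$ for general $\ell\in U$. Lines disjoint from $X$ are stable, so $s\geq1$. Take $\mu=(1,\dots,1)$ with $s$ entries. Some irreducible closed subvariety $W\subset\Sec_\mu(X)$ maps finitely onto $U$, and at its general point $D=X\cap\ell$. By \eqref{eq:nef} the bundle $K_D$ is not nef. Proposition \ref{prop:main}(1) gives $\dim U\leq 2n-3-d$, which means that $U$ has codimension at least $d+1$.
\end{proof}

\subsection{Step 2: linear spaces of any dimension}

From now on $X$ is smooth. Let $k=n-p$, and write $\GG(k,n)$ for the Grassmannian of $k$-planes.

\begin{proof}[Proof of Theorem \ref{thm:trans}]
For $k=1$ the theorem follows from Lemma \ref{lem:positive} and Proposition \ref{prop:lines}. Let $k\geq2$, and let $U\subset\GG(k,n)$ be the locally closed set of unstable curvilinear spaces.

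Consider the variety of flags $M\subset\Pi$ with $\dim M=k-2$ and $\dim\Pi=k$. Let $U'$ be the set of flags such that $\Pi\in U$, the space $M$ misses $D=X\cap\Pi$, and projection from $M$ embeds $D$ in a line. For $\Pi\in U$, a general $M\subset\Pi$ satisfies these conditions: it only has to avoid the points of $D$, the lines joining them, and the finitely many tangent lines of $D$. It is therefore enough to bound the codimension of $U'$ in the flag variety, and we may do so for each fixed $M$.

Fix a space $M$ occurring in $U'$. It is disjoint from $X$, so projection from $M$ defines a finite map $\pi\colon X\to\PP^{p+1}$. Let $X'$ be its image. The $k$-planes $\Pi\supset M$ correspond to the lines $\ell\subset\PP^{p+1}$, and $X\cap\Pi=\pi^{-1}(\ell)$ as schemes.

Suppose that $(M,\Pi)\in U'$. The fibres of $\pi$ over the points of $\ell$ have length at most one, so $\pi$ is a closed immersion over a neighbourhood of $\ell$. Moreover $D\neq\emptyset$, since $\Pi$ is unstable. Hence $X\to X'$ is birational, $\ell\in\GG_{X'}$, and $D\cong X'\cap\ell$. The kernel of the differential of the linear projection is contained in $T_\Pi$. It follows that the map \eqref{eq:stable} for $(X,\Pi)$ coincides with the one for $(X',\ell)$, so $\ell$ is unstable for $X'$.

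By Lemma \ref{lem:positive} the variety $X'$ is $d$-positive. Proposition \ref{prop:lines} shows that such lines $\ell$ have codimension at least $\min\{p+1,d+1\}$ among the lines of $\PP^{p+1}$, as required.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:proj}]
We first bound the spaces $\Pi$ for which $X\cap\Pi$ is finite but not curvilinear. There are none if $p=n-1$. In general, such a space passes through a point $x\in X$ at which $T_xX\to T_x\PP^n/T_x\Pi$ has a kernel of dimension at least two. For fixed $x$ this imposes $p+2(p-m+2)$ conditions on $\Pi$. Letting $x$ vary, we get a locus of codimension at least $3p-3m+4$. This is at least $p+1$ when $2p\geq3m-3$.

Together with Theorem \ref{thm:trans}, this shows that all unstable spaces lie in a locus of codimension at least $p+1$. The flags $\Lambda\subset\Pi$ form a $\PP^p$-bundle over $\GG(k-1,n)$. So the flags with $\Pi$ unstable form a set of dimension at most $\dim\GG(k-1,n)-1$. The centres over which this set has a fibre of dimension at least $j$ thus have codimension at least $j+1$.
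\end{proof}

\section{The dimension theorem}\label{sec:dim}

We now prove Theorem \ref{thm:dim}.

\subsection{Dimension and singularities}

We claim that every irreducible closed subvariety $W\subset\Sec_\mu(X)$ with
\begin{equation}\label{eq:large}
\dim W\geq\max\{n-1,\ 2n-3-\kappa\}
\end{equation}
contains a point at which $\Sec_\mu(X)$ is smooth of dimension $2n-2-\kappa$. By Lemma \ref{lem:local}(3), it suffices to show that $K_D$ is nef at a general point of $W$. There are two cases.
\begin{itemize}
\item If $d\geq n-1$, the unstable lines form a family of dimension at most $n-2$ by Theorem \ref{thm:trans}. A general line of $W$ is then stable.
\item If $d\geq|\mu|$, the inequality in Proposition \ref{prop:main}(2) forces $c\leq1$. The same statement then shows that $K_D$ is nef.
\end{itemize}

By Lemma \ref{lem:local}(1), each component of $\Sec_\mu(X)$ has dimension at least $2n-2-\kappa$. A component of dimension at least $n-1$ therefore satisfies \eqref{eq:large}. It is thus generically smooth of the expected dimension. This proves the upper bound in the theorem.

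If $\kappa\leq n$, the upper and lower bounds agree, and (1) follows from Lemma \ref{lem:local}(1). In particular $\Sec_\mu(X)$ is Cohen--Macaulay. If $\kappa\leq n-1$, all components are generically smooth, so the scheme is reduced. If $\kappa\leq n-2$, subvarieties of codimension one also satisfy \eqref{eq:large}, and Serre's criterion gives normality. This proves (2).

\subsection{Existence and irreducibility}

Let $X$ be the complete intersection of forms $F_1,\dots,F_r$ of degrees $d_j\geq|\mu|$, and let $\kappa\leq n-2$. Proposition \ref{prop:main}(2), with $d=|\mu|$, shows that $c=0$ for every component of $\Sec_\mu(X)$. So each component contains a line through a general point $y\in\PP^n$. By normality the components are disjoint. It remains to show that the subset of $\Sec_\mu(X)$ formed by the lines through $y$ is non-empty and connected.

Regard $y$ as a vector and write $V=V'\oplus\mathbb{C}y$. Since $y\notin X$, the marked points on a line through $y$ have the form $x_i=[v+t_iy]$, with $0\neq v\in V'$. They determine a point $[v:t_1:\dots:t_s]\in\PP^{n-1+s}$. Let $\Gamma\subset\PP^{n-1+s}$ be the set where
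\[\prod_i(t-t_i)^{a_i}\ \text{ divides }\ F_j(v+ty)\qquad\text{for }j=1,\dots,r.\]
For $0\leq\nu<|\mu|$, the coefficient of $t^\nu$ in the $j$-th remainder is homogeneous of positive degree $d_j-\nu$. So $\Gamma$ is cut out by $r|\mu|<n-1+s$ forms. The zero set of fewer than $N$ forms in $\PP^N$ is non-empty and connected \cite[Expos\'e XIII, \S2]{Gr}.

If $v=0$, then $F_j(v+ty)=F_j(y)t^{d_j}$ with $F_j(y)\neq0$, which forces all the $t_i$ to vanish. Hence $v\neq0$ on $\Gamma$. Thus $\Gamma$ maps onto the subset in question, and (3) follows. \qed

\section{Multitangent lines to hypersurfaces}\label{sec:hyp}

\subsection{Validity of the enumerative formulas}

Let $X$ be a smooth hypersurface of degree $d$, with Fano scheme of lines $F(X)$. Let $|\mu|\leq d$ and $\kappa\leq n$. Since $\kappa\leq d-1$, Yu's bound (Remark \ref{rem:yu}) gives
\begin{equation}\label{eq:fano}
\dim F(X)\leq\max\{2n-3-d,\ n-3\}<2n-2-\kappa.
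\end{equation}
In particular, for $d\geq n$ the pointed lines contained in $X$ form a family of dimension at most $n-2$. Combined with Theorem \ref{thm:dim} for $\mu=(k)$, this shows that the pointed lines with contact of order at least $k$ move in dimension $2n-k-1$ for $k\leq n+1$, as asked in \cite{BM}.

\begin{proof}[Proof of Corollary \ref{cor:formulas}]
Let $\varpi\colon\mathcal{L}^s\to\GG$ be the $s$-fold fibre product of the universal line. Let $\mathcal{P}_\mu$ be the vector bundle of rank $|\mu|$ on $\mathcal{L}^s$ with fibres $H^0(\OO_D(d))$, where $D=\sum a_ix_i$; this is the bundle used in \cite{Raj}. Over $\GG\setminus F(X)$, the scheme $\Sec_\mu(X)$ is the zero scheme of the section of $\mathcal{P}_\mu$ given by the equation of $X$. By Theorem \ref{thm:dim} this section is regular, so its zero scheme represents the top Chern class \cite[Proposition 14.1]{Fu}. By \eqref{eq:fano}, removing $F(X)$ does not change the Chow group of $\GG$ in codimension $\kappa$. Therefore
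\begin{equation}\label{eq:class}
\overline{\varpi_*[\Sec_\mu(X)]}=\varpi_*c_{|\mu|}(\mathcal{P}_\mu)\quad\text{in }A^\kappa(\GG),
\end{equation}
and the right-hand side does not depend on $X$.

For $\kappa\leq n-1$ the scheme $\Sec_\mu(X)$ is reduced. Suppose that on one of its lines two marked points coincide, or a multiplicity exceeds $a_i$, or there is a further point of tangency. Then the line comes from $\Sec_{\mu'}(X)$, where $|\mu'|\leq d$ and $\mu'$ has expected codimension $\kappa+1\leq n$. By Theorem \ref{thm:dim} such lines form a family of smaller dimension. So the general line of each component of $\Sec_\mu(X)$ has exactly the prescribed multiplicities. The left-hand side of \eqref{eq:class} is thus $|\Aut\mu|$ times the class of the reduced locus, where $\Aut\mu$ is the group of permutations fixing $\mu$.
\end{proof}

Formula \eqref{eq:class} also holds for $\kappa=n$, but the components may then appear with multiplicities.

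\begin{proof}[Proof of Corollary \ref{cor:cyclic}]
The anticanonical bundle of $\widetilde X$ is the pullback of $\OO(n+1-(a-1)b)$. So the Fano condition reads $(a-1)b\leq n$, and deformation theory shows that every component of the space of lines has dimension at least $2n-2-(a-1)b$.

A line on $\widetilde X$ maps isomorphically onto a line $\ell\subset\PP^n$, and each $\ell$ has finitely many lifts. Either $\ell$ lies in the branch divisor $X$, or the equation of $X$ restricts to a non-zero $a$-th power on $\ell$. In the second case $\ell$ comes from $\Sec_\mu(X)$, where $\mu=(a,\dots,a)$ has $b$ entries and $\kappa=(a-1)b$. The upper bound follows from Theorem \ref{thm:dim} and \eqref{eq:fano}.
\end{proof}

\subsection{Sharpness of the bounds}\label{sec:sharp}

By \eqref{eq:stable}, a line is unstable as soon as $\len Q_{X\cap\ell}\geq n$.

\begin{ex}\label{ex:join}
Let $n\geq4$ and $d\geq|\mu|$. By Bertini's theorem there is a smooth plane curve $f(z_0,z_1,z_2)=0$ of degree $d$ whose intersection with the line $z_2=0$ is finite and contains a divisor $\sum a_ix_i$. Let $g(z_3,\dots,z_n)$ be a non-singular form of degree $d$. The hypersurface $X=\{f+g=0\}$ is smooth. For a linear form $L$ and a vector $y$ with $g(y)=0$, consider the line
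\[[z_0:z_1]\longmapsto[z_0:z_1:0:L(z_0,z_1)\,y].\]
The equation of $X$ restricts to $f(z_0,z_1,0)$ on it. These lines form a family of dimension $(n-4)+2=n-2$. So for every $\mu$ with $\kappa>n$, the dimension of $\Sec_\mu(X)$ exceeds the expected one. For $\kappa\geq n$ these lines are unstable by Lemma \ref{lem:local}(2), and the bound $n-2$ of Theorem \ref{thm:trans} is attained.
\end{ex}

\begin{ex}
Let $n\geq3$ and let $Y$ be a smooth hypersurface of degree $d\leq n-1$. Let $X$ be its intersection with a general hypersurface of degree $d'\geq n$. Then $N_X(-d)$ is nef. The lines in $Y$ that are not contained in $X$ form a family of dimension at least $2n-3-d$. Each of them meets $X$ in a scheme of length $d'$, so $\len Q_{X\cap\ell}\geq 2d'-d'\geq n$ by Lemma \ref{lem:local}(2). They are all unstable, and the bound $2n-3-d$ of Theorem \ref{thm:trans} is attained.
\end{ex}

The last example has codimension two. For a smooth hypersurface of degree $d$ the scheme $X\cap\ell$ has length $d$, so Proposition \ref{prop:main}(2) gives $c\geq2$ in the proof of Proposition \ref{prop:lines}. The bound for the unstable lines then improves to $\max\{n-2,\,2n-5-d\}$, which equals $n-2$ for $d\geq n-3$. We do not know whether the bound $n-2$ holds for smooth hypersurfaces of every degree.

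\end{document}
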